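# A minimax formula for the average parallelism in trace monoids, and the height of directed animals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average parallelism of a trace monoid is the asymptotic ratio of the length to the mean height of a uniform random trace. We prove that, for a connected dependence graph, it is the value of an explicit zero-sum game whose payoffs are ratios of Möbius polynomials. Every strategy therefore yields an upper and a lower bound. As a first consequence, the average parallelism over $N$ letters is $O(N/\log N)$. We then play the game with renewal processes on the monoid of dimers. For $N$ columns, the average parallelism lies between $cN^{1/3}$ and $CN^{1/2}$. The mean height of a planar directed animal with $n$ cells lies between $n^{3/4}$ and $n^{5/6}$, up to logarithmic factors. The exponent observed numerically is about $0.817$.

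## 1 Introduction

A trace $t$ describes one run of a concurrent system. Its length $|t|$ is the total work, and its height $h(t)$ is the time needed when independent actions are performed together. Krob, Mairesse and Michos [11] proved that, in every trace monoid $\mathbb M$, the limit
$$\lambda_{\mathbb M}=\lim_n\frac{\sum_{|t|=n}h(t)}{n\cdot\#\{t:|t|=n\}}$$
exists and is algebraic. We call $1/\lambda_{\mathbb M}$ the *average parallelism*. Their formula inverts a matrix indexed by all the cliques. Unless the monoid is very symmetric, it says little about large alphabets.

The difficulty already appears when the dependence graph is a path. Traces are then heaps of dimers, and those with a single minimal piece are planar directed animals. The number of such animals and their mean width are known exactly [3, 4, 7, 9]. Their height is believed to grow like $n^{\nu_\parallel}$, and the determination of $\nu_\parallel$ has been open since 1982 [12].

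We show that $1/\lambda_{\mathbb M}$ is the value of a game whose definition does not involve heights. Both players pick a non-empty set of columns. The payoff is $0$ if the two sets $A$ and $B$ are disjoint, and otherwise it is
$$\rho\,|\mu'(\rho)|\;\frac{M(A\cup B)}{M(A)\,M(B)}.$$
Here $\mu$ is the Möbius polynomial, $\rho$ is its smallest root, and $M(A)$ is the value at $\rho$ of the Möbius polynomial of the pieces avoiding $A$.

For dimers, we analyse two explicit strategies against all possible replies. We deduce that the height $h_n$ of a uniform directed animal with $n$ cells satisfies
$$n^{3/4-o(1)}\le E[h_n]\le n^{5/6+o(1)}.$$

Throughout, $c$ and $C$ are positive absolute constants, and $f\asymp g$ means $cg\le f\le Cg$.

## 2 Traces and Heaps

Let $\Sigma$ be a finite alphabet and $\Gamma$ a finite set of *columns*. Each letter $a$ occupies a non-empty set $R(a)\subset\Gamma$, and every column is occupied by some letter. Two letters are *dependent* if they share a column. The trace monoid $\mathbb M$ is obtained from $\Sigma^*$ by letting independent letters commute. Every dependence graph arises in this way: take one column per edge, and one *private* column per letter.

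For a trace $t$, let $R(t)$ be the set of columns occupied by its letters. A *clique* is a non-empty set of pairwise independent letters. A trace has a unique Cartier–Foata decomposition $(\gamma_1,\dots,\gamma_h)$ into cliques such that every letter of $\gamma_{i+1}$ meets $R(\gamma_i)$. Its *height* is $h(t)=h$.

For $A\subset\Gamma$, set
$$M(A)=M_y(A)=1+\sum_{\gamma:\ R(\gamma)\cap A=\emptyset}(-y)^{|\gamma|},\qquad \mu=M(\emptyset).$$
The length generating series of $\mathbb M$ is $1/\mu$. Let $\rho$ be its radius of convergence. If the dependence graph is connected, then $\rho$ is a simple root of $\mu$ [11, Section 4].

We use the inversion formula of Cartier–Foata and Viennot [5, 15]. Let $\mathcal T(A,B)$ consist of the empty trace and of the traces which avoid $B$ and in which every letter of the first clique meets $A$. Then, for $0<y<\rho$,
$$\sum_{t\in\mathcal T(A,B)}y^{|t|}=\frac{M(A\cup B)}{M(B)}.\tag{1}$$

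The next lemma is standard, see for instance [13].

**Lemma 2.1.** *Assume that the dependence graph is connected and that $0<y\le\rho$. For $B\ne\emptyset$, we have $M(B)>0$, and $M(A\cup B)/M(B)$ is non-increasing in $B$.*

*Proof.* For $y<\rho$, both claims follow from (1). It remains to prove positivity at $\rho$.

For $U\subset\Sigma$, let $\mu_U$ be the Möbius polynomial of the alphabet $\Sigma\setminus U$. By (1) with private columns, $\mu_U(\rho)$ is non-negative and non-decreasing in $U$. Let $D(a)$ be the set of letters dependent on $a$. We have
$$\mu=\mu_{\{a\}}-y\,\mu_{D(a)},\qquad \mu'=-\sum_a\mu_{D(a)}.\tag{2}$$
If $M_\rho(B)=0$, then $\mu_{\{a\}}(\rho)=0$ for some $a$. Hence $\mu_{D(a)}(\rho)=0$, and $\mu_{\{b\}}(\rho)=0$ for all $b\in D(a)$. By connectivity this spreads to all letters. Then $\mu'(\rho)=0$, a contradiction. ∎

**Example 2.2.** The *monoid of dimers* $\mathbb D_N$ has columns $1,\dots,N$ and letters $a_1,\dots,a_{N-1}$, with $R(a_i)=\{i,i+1\}$. For $N=4$, we have $\mu=1-3y+y^2$ and $\rho=(3-\sqrt5)/2$.

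## 3 The Möbius Game

From now on the dependence graph is connected. For non-empty $A,B\subset\Gamma$, define
$$k_y(A,B)=\frac{M_y(A\cup B)}{M_y(A)M_y(B)}\,\mathbf 1_{\{A\cap B\ne\emptyset\}},\qquad \kappa=\rho\,|\mu'(\rho)|\,k_\rho .$$
A *strategy* is a non-zero finite positive measure $\sigma$ on the non-empty subsets of $\Gamma$. We write $|\sigma|$ for its mass and $\sigma\kappa(B)=\sum_A\sigma(A)\kappa(A,B)$, and likewise for other kernels.

**Lemma 3.1.** *Let $0<y<\rho$, and let $\mathcal T$ be the set of non-empty traces whose first clique belongs to a given family. There are numbers $p(\gamma)\ge0$ such that*
$$\sum_\gamma p(\gamma)=\sum_{t\in\mathcal T}h(t)\,y^{|t|}$$
*and, for every non-empty $B\subset\Gamma$,*
$$\mu(y)\sum_\gamma p(\gamma)\,k_y(R(\gamma),B)=\sum_{t\in\mathcal T,\ R(t)\cap B\neq\emptyset}y^{|t|}.$$

*Proof.* Let $F_\gamma$ be the length generating series of the traces of $\mathcal T$ with last clique $\gamma$. Set $p(\gamma)=F_\gamma M(R(\gamma))/\mu$.

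Cut a trace after any one of its $h(t)$ cliques and apply (1). This gives the first identity. If the trace meets $B$, cut it instead after the last clique which meets $B$. By (1), the right side of the second identity equals
$$\sum_{\gamma:\ R(\gamma)\cap B\ne\emptyset}F_\gamma\,\frac{M(R(\gamma)\cup B)}{M(B)},$$
which is the left side. ∎

**Theorem 3.2.** *There is a probability measure $\pi$ such that $\pi\kappa(B)=1/\lambda_{\mathbb M}$ for all non-empty $B\subset\Gamma$. Every strategy $\sigma$ satisfies*
$$\min_B\sigma\kappa(B)\ \le\ \frac{|\sigma|}{\lambda_{\mathbb M}}\ \le\ \max_B\sigma\kappa(B).\tag{3}$$
*In particular,*
$$\frac1{\lambda_{\mathbb M}}=\max_{|\sigma|=1}\min_B\sigma\kappa(B)=\min_{|\sigma|=1}\max_B\sigma\kappa(B).$$

Lemma 3.1 is a last-exit decomposition, of the kind used to define capacities for random walks [14]. What makes it effective here is the symmetry of $k_y$. Abbes and Mairesse [1] described the cliques of a random infinite trace as a Markov chain, whose stationary law determines $\lambda_{\mathbb M}$. The bounds (3) require no knowledge of that law.

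*Proof.* Apply Lemma 3.1 to all non-empty traces. Set $G=\sum_t h(t)y^{|t|}$, and let $\pi_y$ be the image of the probability measure $p/G$ under $\gamma\mapsto R(\gamma)$. The traces meeting $B$ have generating series $1/\mu-1/M(B)$, so
$$\pi_yk_y(B)=\frac{1-\mu/M(B)}{\mu^2G}.$$

By the definition of $\lambda_{\mathbb M}$, the coefficients of $G$ are equivalent to those of $\lambda_{\mathbb M}\,y\,(1/\mu)'$. This series diverges at $\rho$. Hence $\mu^2G\to\lambda_{\mathbb M}\,\rho\,|\mu'(\rho)|$ as $y\uparrow\rho$. By Lemma 2.1, any limit point $\pi$ of $\pi_y$ has the required property.

Since $\kappa$ is symmetric,
$$\sum_B\pi(B)\,\sigma\kappa(B)=\sum_A\sigma(A)\,\pi\kappa(A)=|\sigma|/\lambda_{\mathbb M}.$$
This gives (3), and both inequalities are equalities for $\sigma=\pi$. ∎

**Example 3.3.** In $\mathbb D_4$, give the sets $\{1,2\}$, $\{3,4\}$, $\{2,3\}$, $\{1,2,3,4\}$ the masses $\rho$, $\rho$, $1-\rho^2$, $\rho^2$. One checks that $\sigma\kappa\equiv5\rho$. Hence $\lambda_{\mathbb M}=(1+2\rho)/(5\rho)=(7+\sqrt5)/10$, in agreement with the tables of [11].

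Our first application shows that uniform traces never achieve a speedup linear in the number of letters.

**Proposition 3.4.** *For every connected dependence graph with $N\ge2$ letters, $1/\lambda_{\mathbb M}\le CN/\log N$.*

The order $N/\log N$ is that of the free commutative monoid [11, Section 6.1].

*Proof.* Give each letter a private column, which we identify with the letter. Set $f_a=\mu_{\{a\}}(\rho)/(\rho|\mu'(\rho)|)$. By (2), these numbers sum to $1$.

Let $U\subset\Sigma$ be non-empty. Counting the traces whose first clique is a single letter of $U$, we get $\mu_U/\mu\ge\sum_{a\in U}(\mu_{\{a\}}/\mu-1)$ from (1). Hence $\mu_U(\rho)\ge\sum_{a\in U}\mu_{\{a\}}(\rho)$. If $A$ consists of private columns and $U=A\cap B\ne\emptyset$, Lemma 2.1 now gives
$$\kappa(A,B)\le\frac{\rho|\mu'(\rho)|}{M_\rho(U)}\le\Big(\sum_{a\in U}f_a\Big)^{-1}.$$

Order the letters so that $f_1\ge f_2\ge\cdots$, and fix $m\le N$. For each integer $0\le j\le\log_2m$, form a random set by keeping each of the first $m$ letters independently with probability $2^{-j}$. Let $\sigma$ be the sum of these laws, restricted to non-empty sets. Then $|\sigma|\ge\frac12\log_2(m+1)$.

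A binomial variable $X$ with mean $x>0$ satisfies $E[X^{-1};X\ge1]\le\min(x,2/x)$. Summing over $j$ gives $\sigma\kappa(B)\le6/f_m$ for all $B$. By (3), we get $f_m/\lambda_{\mathbb M}\le12/\log_2(m+1)$. Summing over $m$ completes the proof. ∎

## 4 Heaps of Dimers and Directed Animals

### 4.1 The results

**Theorem 4.1.** *The monoid of dimers satisfies $\ cN^{1/3}\le1/\lambda_{\mathbb D_N}\le CN^{1/2}$.*

Now allow all the letters $a_i$, $i\in\mathbb Z$. A *pyramid* is a trace whose first clique is a single letter, its *base*. The base is $a_0$ unless stated otherwise. A pyramid is *strict* if none of its representatives has a factor $a_ia_i$.

Strict pyramids correspond to directed animals on the square lattice, the cliques being the rows of the animal. General pyramids correspond to directed animals on the triangular lattice [3, 4, 15].

**Theorem 4.2.** *Let $h_n$ be the height of a uniform pyramid, or of a uniform strict pyramid, of length $n$. For $n$ large enough,*
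$$\frac{n^{3/4}}{(\log n)^4}\le E[h_n]\le n^{5/6}(\log n)^6,\qquad P\{h_n>n^{5/6}(\log n)^6\}\le n^{-2}.$$

Nadal, Derrida and Vannimenus [12] estimated $\nu_\parallel$ from transfer matrices on strips and suggested the value $9/11$. Series expansions later gave about $0.817$ [6]. Hénard, Maurel-Segala and Singh [10] constructed the local limit of directed animals. To our knowledge, no published bound on the exponent improves on the trivial ones, $1/2$ and $1$.

Our upper bound $5/6$ is within $0.02$ of the numerical value. We do not prove that the exponent exists, and we do not decide whether it equals $9/11$.

Both theorems rest on the same two strategies. The passage to a fixed length, needed for Theorem 4.2, is carried out in the Appendix.

### 4.2 A game on the integers

For a finite non-empty $A\subset\mathbb Z$, let $\eta(A)$ be the product of the *gaps* of $A$, that is, of the differences between consecutive elements. For $0\le\varepsilon\le1$, set
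$$K_\varepsilon(A,B)=\varepsilon^{|A\cap B|-1}\,\frac{\eta(A\cup B)}{\eta(A)\,\eta(B)}$$
if $A\cap B\neq\emptyset$, with $0^0=1$. Set $K_\varepsilon(A,B)=0$ otherwise.

**Proposition 4.3.** *There is an integer $d\ge1$ with the following property. For every interval $J$ of $\ell$ integers, there are strategies $\sigma,\tau$ on the subsets of $J$ such that, for all non-empty $B\subset J$,*

1. *$|\sigma|\le C\ell^{2/3}$ and $\sigma K_0(B)\ge1$;*
2. *$|\tau|\ge c\ell^{1/2}$ and $\tau K_{1/d}(B)\le4$.*

The proof is given in Section 5. We first transfer the statement to $\mathbb D_N$.

Write $y=1/(4\cos^2\theta)$. By the first identity in (2) and induction, dimers on $g-1$ consecutive columns have Möbius polynomial $(2\cos\theta)^{1-g}\sin(g\theta)/\sin\theta$. Thus $\rho$ corresponds to $\theta=\pi/(N+1)$.

Set $A^*=A\cup\{0,N+1\}$. Then $M(A)$ is the product of these polynomials over the gaps $g$ of $A^*$. For $0\le\theta\le\pi/(N+1)$, both $(\cos\theta)^N$ and $(\theta/\sin\theta)^{N+1}$ are of order $1$. Therefore
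$$M(A)\asymp2^{|A|-N}\,\eta(A^*)\,\Theta(A),\qquad \Theta(A)=\prod_g\frac{\sin g\theta}{g\theta}.\tag{4}$$
At $y=1/4$, this is an equality and $\Theta=1$.

**Corollary 4.4.** *For $N$ large, there are strategies $\sigma,\tilde\tau$ on $\mathbb D_N$, with $\tilde\tau$ carried by subsets of $[N/3,2N/3]$, such that $|\sigma|\le CN^{2/3}$, $|\tilde\tau|\ge cN^{1/2}$, and*
$$\sigma k_y(B)\ge c\,2^NN^{-2},\qquad \tilde\tau k_y(B)\le C\,2^NN^{-2}$$
*for all $y\in[1/4,\rho]$ and all non-empty $B$.*

*Proof.* The function $\log(\sin x/x)$ is concave on $[0,\pi)$ and vanishes at $0$. Hence $\Theta$ is non-decreasing in $A$. Moreover $\Theta\le1$, and $\Theta(A)\ge c$ if $A$ meets $[N/3,2N/3]$.

We have $\eta(A^*)=\min A\cdot\eta(A)\cdot(N+1-\max A)$. So (4) gives
$$k_y(A,B)\ge c\,2^NN^{-2}K_0(A,B)\quad\text{for all }A,B,$$
$$k_y(A,B)\le C\,2^NN^{-2}K_1(A,B)\quad\text{for }A,B\subset[N/3,2N/3].$$
The claim on $\sigma$ follows from Proposition 4.3 with $J=\{1,\dots,N\}$.

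Next take $J=\{j:dj\in[N/3,2N/3]\}$, and let $\tilde\tau$ be the image of $\tau$ under the dilation $A\mapsto dA$. If $B$ misses $dJ$, the payoff is zero. Otherwise, by Lemma 2.1, replacing $B$ by $B\cap dJ$ does not decrease the payoff. Finally, counting gaps shows that $K_1(dA,dB)=K_{1/d}(A,B)$. ∎

*Proof of Theorem 4.1.* By (2), with $\theta=\pi/(N+1)$,
$$\rho|\mu'(\rho)|=\rho\sum_iM_\rho(\{i,i+1\})\asymp2^{-N}\sum_i\frac{\sin(i\theta)\sin((N-i)\theta)}{\sin^2\theta}\asymp2^{-N}N^3.$$
Hence $\sigma\kappa\ge cN$ and $\tilde\tau\kappa\le CN$. Apply (3) to $\sigma$ and to $\tilde\tau$. ∎

## 5 Two Renewal Strategies

We now prove Proposition 4.3. For a renewal strategy, the contribution of a point $x\in B$ to the payoff splits into a left and a right factor. We compare these factors with reference weights whose total is exactly $1$.

For $x\in B$, let $B_x^+=\{b-x:b\in B,\ b\ge x\}$ and $B_x^-=\{x-b:b\in B,\ b\le x\}$.

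### 5.1 Reference weights

For $B=\{0=b_0<b_1<\dots<b_n\}$, set
$$\Psi(B)=\prod_{i=1}^n\frac{b_{i-1}+b_i}{2b_i}.$$

**Lemma 5.1.** *Every finite non-empty $B\subset\mathbb Z$ satisfies $\sum_{x\in B}\Psi(B^-_x)\Psi(B^+_x)=1$.*

For equally spaced points, the terms form the discrete arcsine law of Sparre Andersen [2].

*Proof.* Give each gap of $B$ an exponential clock whose rate is its length, and a uniform arrow, left or right. All these variables are independent. Cut $B$ at the gap which rings first, and keep the side indicated by the arrow. Repeat within that side until one point is left.

The point $x$ is the survivor if and only if every gap which rings before all the gaps between itself and $x$ points towards $x$. Write $B_x^+=\{b_0<\dots<b_n\}$. The $i$-th gap to the right of $x$ rings before the preceding ones with probability $(b_i-b_{i-1})/b_i$. These events are independent, because the order of independent exponential variables is independent of their minimum.

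The condition on the right of $x$ thus has probability $\prod_i\big(1-\frac{b_i-b_{i-1}}{2b_i}\big)=\Psi(B_x^+)$. The condition on the left is independent of it and has probability $\Psi(B_x^-)$. ∎

### 5.2 The renewal process

Fix $\beta\in\{1/3,1/2\}$ and set $\alpha=(1-\beta)/(1+\beta)$. Define
$$W_0=1,\qquad W_{s+1}=\frac{(1+\beta)s+\beta}{(1+\beta)s+1}\,W_s.$$
Then $W_s\asymp(s+1)^{-\alpha}$. The differences $\delta_s=W_s-W_{s+1}$ satisfy
$$\big((1+\beta)s+1\big)\,\delta_s=(1-\beta)W_s.\tag{5}$$
For $g\ge1$, set $w_g=\delta_{g-1}-\delta_g$. By (5), we have $0<w_g\le CW_g/g^2$. Summation by parts gives
$$\sum_{j=1}^g j\,w_{s+j}=W_s-W_{s+g}-g\,\delta_{s+g},\qquad\text{hence}\qquad\sum_{j\ge1}j\,w_{s+j}=W_s.\tag{6}$$
In particular $q_g=g\,w_g$ is a probability law. Its tail is $\bar q_s=\sum_{g>s}q_g=W_s+s\delta_s$, which lies in $[W_s,2W_s]$.

Let $Z\ni0$ be the renewal set in $\mathbb N$ with independent gaps of law $q$, and let $u_n=P\{n\in Z\}$. Decomposing according to the last point of $Z$ in $[0,m]$ gives
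$$\sum_{i=0}^m u_{m-i}\,\bar q_i=1.\tag{7}$$
The recursion defining $W$ is equivalent to $sW_s=\beta\sum_{i<s}\bar q_i$. Together with (7), this yields
$$\sum_{s=1}^b u_{b-s}\,sW_s=\beta b.\tag{8}$$

Let $B$ be finite, with $\min B=0$ and $\max B=b$. The quantity $K_\varepsilon(Z,B)$ makes sense, since all but finitely many gaps of $Z$ cancel. Set
$$\Phi_\varepsilon(B)=E[K_\varepsilon(Z,B)].$$
Let $E_B$ denote the expectation under the law of $Z$ biased by $K_\varepsilon(Z,B)$. Call $S=b-\max(Z\cap[0,b])$ the *age*.

**Lemma 5.2.** *For $g\ge1$,*
$$\frac{\Phi_\varepsilon(B\cup\{b+g\})}{\Phi_\varepsilon(B)}=E_B\big[r(S,g)+\varepsilon\,e(S,g)\big],$$
*where*
$$r(s,g)=\beta+(1+\beta)\,\frac sg\Big(1-\frac{W_{s+g}}{W_s}\Big),\qquad0\le e(s,g)\le\frac{Cg^2}{(s+g)^2}.$$

*Proof.* Suppose first that $S=0$, so that $Z$ starts afresh at $b$. Adding $b+g$ to $B$ multiplies $\eta(B)$ by $g$. Consider its effect on $\varepsilon^{|Z\cap B|-1}\eta(Z\cup B)$. If $b+g\in Z$, the factor is $\varepsilon$. If $b+g$ splits a gap of $Z$ into parts $i$ and $j$, the factor is $ij/(i+j)$. By (6) and (8), the mean factor is
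$$\varepsilon u_g+\sum_{i=1}^g u_{g-i}\sum_{j\ge1}ij\,w_{i+j}=\varepsilon u_g+\beta g.$$
This gives the formula with $e(0,g)=u_g/g$.

Now condition on $Z\cap[0,b]$ with $S=s\ge1$, and let $b+j$ be the next point of $Z$. The weight $K_\varepsilon(Z,B)$ depends on $j$ only through the factor $j/(s+j)$. So the biased law of $j$ is $j\,w_{s+j}/W_s$, and $Z$ starts afresh at $b+j$.

If $j>g$, the new point multiplies $K_\varepsilon$ by $(j-g)/j$. If $j\le g$, the mean factor is $\big(\beta(g-j)+\varepsilon u_{g-j}\big)/g$, by the first computation. Using (6), we obtain the formula with
$$gW_s\,r=gW_{s+g}+\beta\sum_{j\le g}j(g-j)w_{s+j},\qquad gW_s\,e=\sum_{j\le g}j\,w_{s+j}\,u_{g-j}.$$

When $g$ increases by one, the first expression increases by
$$\beta W_s+(1-\beta)W_{s+g}-\big((1+\beta)g+1\big)\delta_{s+g}=\beta W_s+(1+\beta)\,s\,\delta_{s+g},$$
by (6) and then (5). Summing these increments from $g=0$ gives the stated value of $r$. Finally, $e\le\min(1,Cg^2/s^2)$, by (6) and the bound on $w$. ∎

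### 5.3 The upper comparison

**Lemma 5.3.** *Let $\beta=1/3$. There is $\varepsilon_0>0$ such that $\Phi_\varepsilon(B)\le\Psi(B)$ for all $B$ and all $\varepsilon\le\varepsilon_0$.*

*Proof.* We have $W_{s+1}/W_s=(4s+1)/(4s+3)\ge\sqrt{s/(s+1)}$. Set $z=\sqrt{s/(s+g)}$. Then $W_{s+g}/W_s\ge z$, and so
$$r(s,g)\le\frac13+\frac{4z^2}{3(1+z)}=\frac{1+z^2}2-\frac{(1-z)^2(1+3z)}{6(1+z)}.$$
The subtracted term is at least $(1-z^2)^2/24$, while $e(s,g)\le C(1-z^2)^2$. For $\varepsilon$ small and $s\le b$, we therefore have
$$r+\varepsilon e\le\frac12\Big(1+\frac s{s+g}\Big)\le\frac12\Big(1+\frac b{b+g}\Big).$$
The right side equals $\Psi(B\cup\{b+g\})/\Psi(B)$. We conclude by Lemma 5.2 and induction on $|B|$. ∎

### 5.4 The lower comparison

A bound valid for each age separately is no longer available, and we need to know that the age is typically large. We use the FKG inequality [8] in the following form. Let $P$ be a positive probability on the subsets $X$ of a finite set. If, for every $x$, the ratio $P(X\cup\{x\})/P(X)$ is non-decreasing in $X\not\ni x$, then non-decreasing functions are non-negatively correlated.

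**Lemma 5.4.** *Let $\beta=1/2$, $\varepsilon=0$ and $b\ge1$. Then $E_B[1/S]\le3/(2b)$.*

*Proof.* Since $\varepsilon=0$, the biased law gives $S\ge1$. Consider first $B_0=\{0,b\}$. By (8), the biased law of $S$ is $2u_{b-s}\,sW_s/b$. Since $W_{s+1}/W_s=(3s+1)/(3s+2)$, we have
$$\bar q_{s-1}=\frac{4s-2}{3s-2}\,W_s\ge\frac43W_s.$$
Using (7), we get $E_{B_0}[1/S]=\frac2b\sum_{s=1}^b u_{b-s}W_s\le\frac3{2b}$.

Under $E_{B_0}$, the set $X=Z\cap[0,b)$ has probability proportional to $v_S\prod_gq_g$. Here $v_s=sW_s$, and $g$ runs over the gaps of $X$. The sequence $v$ is increasing. From (5) we find $w_g=4W_g/(9g^2-4)$, so
$$\frac{q_{g+1}}{q_g}=1-\frac2{5g}-\frac{14}{5(3g+5)}.$$
Thus $q$ is decreasing and log-convex.

Add to $X$ a point $x$, at distance $i$ from its left neighbour. If $x$ has a right neighbour in $X$, at distance $j$, the probability is multiplied by $q_iq_j/q_{i+j}$. This factor is at least $q_i$ and is non-increasing in $i$ and $j$. Otherwise the factor is $q_i\,v_{b-x}/v_{b-x+i}$, which is at most $q_i$ and is non-increasing in $i$. Enlarging $X$ therefore never decreases the factor, and the FKG inequality applies.

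The density of $E_B$ with respect to $E_{B_0}$ is proportional to
$$\mathbf 1_{\{X\cap B=\{0\}\}}\ \frac{\eta(X\cup B)}{\eta(X\cup B_0)}.$$
This is non-increasing in $X$. Indeed, a point at distances $i,j$ from its neighbours multiplies $\eta$ by $ij/(i+j)$, and these distances are no larger in $X\cup B$ than in $X\cup B_0$. Since $1/S$ is non-decreasing in $X$, we obtain $E_B[1/S]\le E_{B_0}[1/S]$. ∎

**Lemma 5.5.** *Let $\beta=1/2$. Then $\Phi_0(B)\ge\Psi(B)$ for all $B$.*

*Proof.* For $s\ge1$, we have
$$\frac{W_{s+g}}{W_s}\le\frac{3s+g}{3s+2g}.$$
This follows by induction on $g$: with $m=3s+2g$, the induction step reduces to $(m-g)(m+g+1)\le m(m+1)$. Consequently
$$r(s,g)\ge\frac12+\frac12\Big(1+\frac{2g}{3s}\Big)^{-1}.$$
The right side is convex and decreasing in $1/s$. For $b\ge1$, Jensen's inequality and Lemma 5.4 give
$$E_B[r(S,g)]\ge\frac12\Big(1+\frac b{b+g}\Big).$$
This also holds for $b=0$, since $r(0,g)=1/2$. We conclude by Lemma 5.2 and induction on $|B|$. ∎

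### 5.5 Proof of Proposition 4.3

For a non-empty subset $A$ of $J$, set
$$\sigma_\beta(A)=\bar q_{\min A-\min J}\ \Big(\prod_{g}q_g\Big)\ \bar q_{\max J-\max A},$$
where $g$ runs over the gaps of $A$. Summing over $A$ according to its minimum gives $|\sigma_\beta|=\sum_{i<\ell}\bar q_i\asymp\ell^{1-\alpha}$.

For $x\in J$, the restriction of $\sigma_\beta$ to the sets containing $x$ is a probability. Under it, $A_x^-$ and $A_x^+$ are independent copies of $Z$, truncated at the ends of $J$. Moreover, for $x\in A\cap B$,
$$K_\varepsilon(A,B)=K_\varepsilon(A_x^-,B_x^-)\,K_\varepsilon(A_x^+,B_x^+).$$

Consider the effect of truncation on one side. Let $B'$ have minimum $0$ and maximum $b$, and truncate $Z$ at some $T\ge b$. In the notation of Lemma 5.2, $K_\varepsilon(Z,B')$ is either unchanged or multiplied by $(s+j)/j$. Given the age $s\ge1$, the biased mean of this factor is $\bar q_s/W_s\le2$. Hence
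$$\Phi_\varepsilon(B')\le E\big[K_\varepsilon(Z\cap[0,T],B')\big]\le2\,\Phi_\varepsilon(B').$$

Take $\sigma=\sigma_{1/2}$, for which $\alpha=1/3$. The kernel $K_0$ vanishes unless the two sets have exactly one common point. Lemmas 5.5 and 5.1 therefore give
$$\sigma K_0(B)\ge\sum_{x\in B}\Phi_0(B_x^-)\,\Phi_0(B_x^+)\ge1.$$
Take $\tau=\sigma_{1/3}$, for which $\alpha=1/2$, and take $d\ge1/\varepsilon_0$. Lemmas 5.3 and 5.1 give
$$\tau K_{1/d}(B)\le4\sum_{x\in B}\Phi_{1/d}(B_x^-)\,\Phi_{1/d}(B_x^+)\le4.\qquad∎$$

## Appendix A. Proof of Theorem 4.2

We use the following classical facts [3, 4, 9]. A *half-pyramid* is a pyramid without any letter $a_i$, $i<0$.

- Every pyramid factors uniquely as $t_0t_1\cdots t_j$, where $t_i$ is a half-pyramid translated by $-i$. Every such product is a pyramid, and it is strict if and only if all its factors are.
- Half-pyramids of length $m$ correspond to Dyck paths with $2m$ steps. An up-step from $i$ to $i+1$ is read as $a_i$.
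- The number of pyramids of length $n$ is of order $y_0^{-n}n^{-1/2}$, where $y_0=1/4$ in the general case and $y_0=1/3$ in the strict case.

Give a pyramid $t$ the *weight* $4^{-|t|}$. Half-pyramids have total weight $1$, and those of length more than $n$ have weight of order $n^{-1/2}$.

Every pyramid arises from a unique strict pyramid $s$ by replacing each piece with a non-empty stack of copies. The pyramids arising from $s$ have total weight $3^{-|s|}$. Under the normalized weights, the stack sizes are independent geometric variables with mean $4/3$. The height of a heap is the size of its longest chain, so $h(t)$ lies between $h(s)$ and $h(s)$ times the largest stack size.

By (1) and (4), the pyramids of $\mathbb D_N$ with base $a_x$ have total weight
$$\frac{M_{1/4}(\{x,x+1\})}{4\,\mu(1/4)}=x-\frac{x(x+1)}{N+1},\qquad\text{where }\mu(1/4)=2^{-N}(N+1).\tag{9}$$

**The upper bound.** Let $P_\gamma$ be the normalized weight on the traces of $\mathbb D_N$ with first clique $\gamma$. Apply Lemma 3.1 to these traces at $y=1/4$, and integrate over $B$ with the strategy $\sigma$ of Corollary 4.4. This gives
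$$cN^{-1}E_\gamma[h]\le|\sigma|\le CN^{2/3}.$$
So there is an integer $T\le CN^{5/3}$ with $P_\gamma\{h>T\}\le1/2$ for all $\gamma$. Given the first $i$ cliques, the part of the trace starting with $\gamma_i$ has law $P_{\gamma_i}$. Hence
$$P_\gamma\{h>jT\}\le2^{-j}.\tag{10}$$

Set $m=\lceil\sqrt n\log^2n\rceil$, and consider the pyramids of length at most $3n$. Those with more than $m$ factors have weight at most $\sum_{i>m}(1-cn^{-1/2})^i$. Among the others, those in which some Dyck path reaches $m$ have weight at most $Cnm^2e^{-m^2/12n}$, by the maximal inequality for the simple random walk. Both quantities are $O(n^{-3})$.

The remaining pyramids lie in a strip of $N=2m+1$ columns. By (9) and (10), those with height above $T\lceil\log^2n\rceil$ have weight $O(n^{-3})$. Thus the pyramids of length at most $3n$ and height above $Cn^{5/6}(\log n)^{16/3}$ have total weight $O(n^{-3})$.

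For a strict pyramid of length $n$, at least half of the weight arising from it comes from lengths at most $3n$. In both the general and the strict case, we deduce
$$P\{h_n>Cn^{5/6}(\log n)^{16/3}\}=O(n^{-5/2}).$$
Since $h_n\le n$, both upper bounds of the theorem follow.

**The lower bound.** Set $N=\lfloor\sqrt n/\log n\rfloor$ and $x=\lfloor N/4\rfloor$. Let $\mathcal T$ be the set of pyramids of $\mathbb D_N$ with base $a_x$.

If such a pyramid avoids a column $b\in[N/3,2N/3]$, it belongs to $\mathbb D_{b-1}$. By (9), those which meet $b$ have weight
$$x(x+1)\Big(\frac1b-\frac1{N+1}\Big)\ge cN.$$
Apply Lemma 3.1 at $y=1/4$, and integrate over $B$ with the strategy $\tilde\tau$ of Corollary 4.4. We obtain
$$\sum_{t\in\mathcal T}h(t)\,4^{-|t|}\ge cN^{5/2}.\tag{11}$$

At $\theta=\pi/(2N+2)$, we have $4y\ge1+cN^{-2}$, and (1) and (4) give $\sum_{t\in\mathcal T}y^{|t|}\le CN$. Lengths above $n$ therefore contribute at most $CN\sum_{m>n}m(1+cN^{-2})^{-m}=o(1)$ to (11).

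Let $H_m=y_0^m\sum_{|t|=m}h(t)$, where the sum runs over general or over strict pyramids according to the case. The largest of $n$ stacks has mean size $O(\log n)$. So, in both cases,
$$\sum_{m\le n}H_m\ge cN^{5/2}/\log n.\tag{12}$$

It remains to isolate $H_n$. Set $H(z)=\sum_mH_mz^m$, and let $Q(z)$ be the sum of $(y_0z)^{|t|}$ over the half-pyramids of the relevant kind. Appending a factor to a pyramid is injective and does not lower the height. Hence $V=H\,(1-Q)$ has non-negative coefficients $V_j$.

By the facts recalled above, the $m$-th coefficient of $1/(1-Q)$ is of order $(m+1)^{-1/2}$. Since $H=V/(1-Q)$, it follows that
$$H_n\ge cn^{-1/2}\sum_{j\le n}V_j,\qquad\sum_{m\le n}H_m\le Cn^{1/2}\sum_{j\le n}V_j.$$
Together with (12), this gives
$$E[h_n]\asymp n^{1/2}H_n\ge c\,n^{3/4}(\log n)^{-7/2}.\qquad∎$$
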